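\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sd}{\mathbb S}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\vv}{\bm v}
\newcommand{\yy}{\bm y}
\newcommand{\cc}{\bm c}
\newcommand{\nn}{\bm n}
\newcommand{\mm}{\bm m}
\newcommand{\ee}{\bm e}
\newcommand{\TT}{\bm T}
\newcommand{\ta}{\bm\tau}
\newcommand{\ro}{\bm\rho}
\newcommand{\PP}{\bm P}
\newcommand{\VV}{\bm V}
\newcommand{\BB}{\bm B}
\newcommand{\RR}{\bm R}
\newcommand{\LL}{\bm L}
\newcommand{\Fe}{\bm F_{\!\rm e}}
\newcommand{\Fez}{\bm F_{\!{\rm e},0}}
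\newcommand{\Fp}{\bm F_{\!\rm p}}
\newcommand{\Lp}{\bm L_{\rm p}}
\newcommand{\lY}{\ell_{\rm Y}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\bigO}{\mathcal O}
\newcommand{\E}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Step}[1]{\medskip\noindent{\it #1}.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\allowdisplaybreaks

\noindent{\Large\bf Inviscid hypoplasticity at large strains:\\[.2em]
global weak solutions and flow under arbitrarily small loads}

\bigskip\bigskip

{\small
\noindent{\bf Abstract}.
The quasistatic elastic--perfectly plastic solid at large strains is studied in
its Eulerian rate formulation, in the planar incompressible case. The model
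consists of the multiplicative decomposition, an isotropic hyperelastic energy,
and the von Mises flow rule. No viscosity, hardening, or gradient term is added.
It is proved that every smooth process which is in equilibrium, stays below the
yield stress, and dissipates at a positive rate is a limit of exact weak solutions
with the same initial state, boundary velocity, and boundary traction. These
solutions have a continuous velocity with integrable gradient. They satisfy the
flow rule almost everywhere and the energy balance as an equality, and their
deformations are homeomorphisms. Consequently, global weak solutions exist for
arbitrary smooth tangential motions of the boundary, and their plastic work can be
made arbitrarily small. Moreover, a body at rest under an arbitrarily small load
can start to flow and continue indefinitely. Uniqueness and the safe-load theorem
of limit analysis thus fail for every positive yield strain. The proof is by
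convex integration with a hierarchy of shear bands.

\medskip
\noindent{\it AMS Subject Classification:} 35A02, 35D30, 35Q74, 74C15, 74H20, 74H25.
}

\section{Introduction}

The elastic--perfectly plastic solid is the basic model for metals, rocks, and
soils whose permanent strains are much larger than their elastic ones. At
{\it small strains} it is well understood. Quasistatic evolutions exist and their
stress is unique \cite{Suq81,DDM06}. Loads which can be balanced by a stress
strictly below yield are {\it safe}: they cause no collapse \cite{DPG52}.
At {\it large strains} the model is equally standard \cite{GFA10,SH98}, but the
published existence theorems for its evolution concern regularized versions.
Lagrangian theories use gradients of the plastic distortion together with
hardening \cite{MM09,MRS18}, or gradients of the elastic strain and of the plastic
rate \cite{DRS21}. Eulerian theories of rate-type fluids use a Newtonian viscosity
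\cite{Mas11,BLW26}, often combined with stress diffusion \cite{EHM21}.

Our starting point is the work of T.\,Roub\'\i\v cek \cite{Rou22}, see also
\cite{RT23}. There, hardening-free plasticity is written in terms of the velocity,
the elastic strain, and the plastic distortion rate, a form called
{\it hypoplasticity}. Weak solutions are obtained after three terms are put into
the dissipation: a Stokes viscosity, a multipolar viscosity, and a gradient of the
plastic rate. That paper records the widespread opinion that large-strain models
cannot do without some regularization, and it leaves uniqueness open. This raises
the question of what the model does when all such terms are absent. Does it have
global solutions? If so, does it still describe a solid with a yield strength?

We answer the first question affirmatively and the second negatively, within a
class of weak solutions which is narrower than the energy estimate would suggest.
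The ingredients of the model are:
\begin{itemize}\itemsep0pt
\item[---] the Eulerian description of a planar incompressible motion, with
inertia neglected,
\item[---] the multiplicative decomposition with an isochoric plastic distortion,
\item[---] an isotropic stored energy, e.g.\ the Hencky or the neo-Hookean one, and
\item[---] the rate-independent von Mises flow rule, with a yield strain which may
be as small as one likes.
\end{itemize}
The main result, Theorem~\ref{thm}, says that the flow rule imposes no macroscopic
restriction beyond the yield condition and the sign of the dissipation. Any smooth
equilibrated process which stays below yield and dissipates at a positive rate can
be approximated by exact weak solutions having the same initial and boundary data.
Two consequences are derived:
\begin{itemize}\itemsep0pt
\item[---] For every smooth bounded domain and every smooth tangential velocity of
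its wall, there are global weak solutions starting from the stress-free state.
They can be chosen with arbitrarily small tractions and arbitrarily small plastic
work (Proposition~\ref{prop-wall}).
\item[---] An annulus loaded by an arbitrarily small constant torque can stay at
rest, but from the same initial state it can also flow forever, at any prescribed
speed (Proposition~\ref{prop-Couette}).
\end{itemize}
Flow under such loads is impossible both in rigid plasticity and in linearized
elastoplasticity. It arises from the interplay of elastic strain with finite
rotations. It shows that some regularization or selection principle is needed for
the model to be predictive, and not only for its analysis.

Let us mention the closest earlier results. It is classical that the rate problem
can lose ellipticity and admit shear bands once the stress has reached yield
\cite{HH75,Ric76}. It is also known that the minimization problem for one time
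step of finite plasticity is not quasiconvex and produces laminates
\cite{OR99,CHM02}. Closest in spirit is \cite{CDK09}: for a single slip system
without hardening, elasticity makes the relaxed one-step energy vanish on a large
set, in contrast to the rigid case \cite{CT05}. The competitors in such
minimization problems are not required to be connected to the initial state by a
process obeying equilibrium and the flow rule. Here both are satisfied exactly,
throughout the evolution.

The method is convex integration. We borrow the treatment of equilibrium equations
by laminates from \cite{MS03}, the use of subsolutions from \cite{DS09}, and the
idea of laminates with unbounded gradients from \cite{Far03,CFM05}. The kinematics
of one lamination resembles the ``bookshelf'' faulting known in geology
\cite{Man87}. Two ingredients are specific to the present problem. The first is a
mechanism which amplifies the shear traction from one generation of bands to the
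next, cf.\ Remark~\ref{rem-mech}. The second is a construction of exactly plastic
cores inside a band, cf.\ Lemma~\ref{lem-core}. In contrast to \cite{Rou22}, the
elastic response is incompressible here and the problem is planar.
Three-dimensional solutions are obtained only in plane strain, cf.\
Remark~\ref{rem-3D}.

Section~\ref{sec-model} presents the model and its energetics. In
Section~\ref{sec-rate} we rewrite it in terms of the stress and introduce
subsolutions. Section~\ref{sec-anal} contains the main theorem with its proof, and
Section~\ref{sec-appl} the two consequences. We use the following notation.

\begin{center}\small
\begin{tabular}{ll}
\hline
$\vv$ velocity, $(\nabla\vv)_{ij}=\partial_jv_i$ & $\varphi$ stored energy, $\zeta$ dissipation potential\\
$\Fe=\VV\RR$ elastic strain, $\BB=\VV^2$ & $k$ yield stress in shear, $\lY$ yield strain\\
$\Lp$ plastic distortion rate, $\PP=\RR\Lp\RR^\top$ & $q=\ta{:}\PP$ dissipation rate\\
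$\TT=\ta-p\II$ Cauchy stress, $\tr\ta=0$ & $\dot{(\ )}=\partial_t+\vv{\cdot}\nabla$ convective derivative\\
$\Sd$ symmetric trace-free $2{\times}2$ matrices & $\JJ$ rotation by $\pi/2$, $\nabla^\perp=\JJ\nabla$\\
$|A|^2=\frac12A{:}A$ for matrices & $\bm\nu$ outer unit normal to $\varGamma=\partial\varOmega$\\
\hline
\end{tabular}
\end{center}
With this norm, $A\in\Sd$ has the eigenvalues $\pm|A|$, and $A{:}A'\le2|A||A'|$.

\section{Perfect plasticity at large strains classically}\label{sec-model}

Let $\varOmega\subset\R^2$ be a smooth bounded domain, $I=(0,T)$, and
$Q=I\times\varOmega$. The deformation gradient evolves by
$\dot{\bm F}=(\nabla\vv)\bm F$ and is decomposed as $\bm F=\Fe\Fp$ with
$\det\Fe=\det\Fp=1$. The plastic distortion rate is $\Lp=\dot{\bm F}_{\!\rm p}\Fp^{-1}$.
We write the polar decomposition as $\Fe=\VV\RR$ and put $\ell=|\log\VV|$, so that
$\VV$ has the eigenvalues $\E^{\pm\ell}$. A frame-indifferent isotropic energy on
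${\rm SL}(2)$ is a function of $\ell$. Throughout the paper we assume
\begin{subequations}\label{ass}
\begin{align}
&\varphi(\Fe)=\phi(\ell)\quad\text{with $\phi\in C^\infty(\R)$ even and $\phi''>0$},\\
&\zeta(\Lp)=2k|\Lp|\ \ \text{for trace-free $\Lp$},\quad\text{where
$k=\tfrac12\phi'(\lY)$ for some $\lY>0$}.
\end{align}
\end{subequations}
Examples are the Hencky energy $\phi=2G\ell^2$ and the neo-Hookean energy
$\phi=G(\cosh2\ell-1)$, each with an arbitrary $k>0$. The system reads
\begin{subequations}\label{sys}
\begin{align}
&\Div\TT=\bm0,\quad\Div\vv=0,\quad\text{where }\ \TT=\ta-p\II,\quad
\ta=\dev\big(\varphi'(\Fe)\Fe^\top\big),\label{sys1}\\
&\dot{\bm F}_{\!\rm e}=(\nabla\vv)\Fe-\Fe\Lp,\label{sys2}\\
&\partial\zeta(\Lp)\ni\dev\big(\Fe^\top\varphi'(\Fe)\big).\label{sys3}
\end{align}
\end{subequations}
This is the incompressible form of the hypoplastic system of \cite{Rou22} with its
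three regularizing terms deleted. The pressure $p$ is the multiplier for
incompressibility. For a constant mass density, gravity can be absorbed into $p$.
The boundary is impenetrable, $\vv{\cdot}\bm\nu=0$. In the tangential direction one
may prescribe the velocity, the traction, or a friction law relating them. Our main
theorem covers all these choices at once.

Testing \eqref{sys1} by $\vv$ and \eqref{sys3} by $\Lp$ gives, formally, the energy
balance
\begin{equation}\label{energy}
\int_\varOmega\varphi(\Fe(t))\dd x+\int_0^t\!\!\int_\varOmega\zeta(\Lp)\dd x\dd t
=\int_\varOmega\varphi(\Fez)\dd x+\int_0^t\!\!\int_\varGamma\TT\bm\nu{\cdot}\vv\dd S\dd t.
\end{equation}

\begin{remark}[{\sl Safe loads}]\label{rem-safe}
In the rigid-plastic model, $\Lp$ is replaced by $\ee(\vv)=\sym\nabla\vv$. Suppose
that the applied traction is also the traction of an equilibrated stress $\bar\TT$
with $\sup|\dev\bar\TT|<k$. Then
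\[
2k\int_\varOmega|\ee(\vv)|\dd x=\int_\varOmega\TT{:}\nabla\vv\dd x
=\int_\varOmega\bar\TT{:}\nabla\vv\dd x\le2\sup|\dev\bar\TT|\int_\varOmega|\ee(\vv)|\dd x,
\]
so the body does not deform. In linearized elastoplasticity, uniqueness of the
stress implies that a body at rest under such a constant load stays at rest, up to
rigid motions. Since $\lY$ is of the order $10^{-3}$ in metals, one would expect
\eqref{sys} to behave similarly.
\end{remark}

\section{Rate form in terms of the stress -- subsolutions}\label{sec-rate}

By isotropy,
\[
\ta=\frac{\phi'(\ell)}{2\ell}\log\VV,\qquad|\ta|=\tfrac12\phi'(\ell),\qquad
\dev\big(\Fe^\top\varphi'(\Fe)\big)=\RR^\top\ta\RR .
\]
By \eqref{ass}, the first relation can be inverted. Thus $\VV=\VV(\ta)$,
$\BB=\VV^2=\BB(\ta)$, and the stored energy $w(\ta):=\phi(\ell)$ are smooth
functions of $\ta\in\Sd$ near the disc $\{|\ta|\le k\}$. In this disc
$\ell\le\lY$. The rule \eqref{sys3} forces $\Lp$ to be symmetric. With
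$\PP=\RR\Lp\RR^\top\in\Sd$, the equation \eqref{sys2} gives
\begin{equation}\label{B-eq}
\dot\BB=(\nabla\vv)\BB+\BB(\nabla\vv)^\top-2\VV\PP\VV .
\end{equation}
We read \eqref{B-eq} as a {\it definition} of the plastic rate. For $\ro\in\Sd$ and
a trace-free $\LL$, put
\begin{equation}\label{def-P}
\calP(\ta;\LL,\ro):=\sym(\VV^{-1}\LL\VV)-\tfrac12\VV^{-1}\BB'(\ta)[\ro]\,\VV^{-1}.
\end{equation}
Then \eqref{B-eq} means $\PP=\calP(\ta;\nabla\vv,\dot\ta)$. The map $\calP$ is smooth
in $\ta$ and linear in $(\LL,\ro)$. It takes values in $\Sd$ because $\det\BB=1$,
and $\calP(\ta;\bm0,\cdot)$ is an isomorphism of $\Sd$. As $\ta$ commutes with $\VV$,
a computation in their common eigenbasis gives
\begin{equation}\label{power}
\ta{:}\calP(\ta;\LL,\ro)=\ta{:}\LL-w'(\ta){:}\ro .
\end{equation}
Hence, if \eqref{sys1} holds, the dissipation rate is a space-time divergence:
\begin{equation}\label{q-div}
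q:=\ta{:}\PP=\Div(\TT\vv-w\vv)-\partial_tw .
\end{equation}
The flow rule \eqref{sys3} becomes
\begin{equation}\label{flow}
|\ta|\le k\qquad\text{and}\qquad q=2k|\PP| .
\end{equation}

For orthonormal vectors $\mm,\nn$, let
$\bm\varPi(\ta;\mm,\nn):=\calP(\ta;\mm{\otimes}\nn,\bm0)$ be the plastic rate caused
by a unit slip in the direction $\mm$ along lines with the normal $\nn$.

\begin{lemma}[Slips and spins]\label{lem-slip}
Let $\ta\in\Sd$ with $|\ta|\le k$. Then:
\begin{itemize}\itemsep0pt
\item[\rm(i)] $|\bm\varPi(\ta;\mm,\nn)|=\frac12\nn{\cdot}\BB(\ta)\nn$ and
$\ta{:}\bm\varPi(\ta;\mm,\nn)=\mm{\cdot}\ta\nn$.
\item[\rm(ii)] Every nonzero $\PP\in\Sd$ equals $\gamma\bm\varPi(\ta;\mm,\nn)$ for some
orthonormal $\mm,\nn$ and some $\gamma$ with
$2\E^{-2\lY}|\PP|\le\gamma\le2\cosh(2\lY)|\PP|$.
\item[\rm(iii)] If $|\ta|=k$, then $\calP(\ta;\JJ,\bm0)=k^{-1}\sinh(2\lY)\JJ\ta$. This
matrix is nonzero and orthogonal to $\ta$.
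\end{itemize}
\end{lemma}

\begin{proof}
Since $\VV$ is symmetric with determinant one, $\VV^{-1}\JJ=\JJ\VV$. So $\VV^{-1}\mm$
and $\VV\nn$ are orthogonal and have the same length. As
$\bm\varPi=\sym(\VV^{-1}\mm\otimes\VV\nn)$, the first formula in (i) follows. The second
one is \eqref{power}.

For (ii), write $\PP=2|\PP|\sym(\bm a_2{\otimes}\bm a_1)$ with orthonormal
$\bm a_1,\bm a_2$, labelled so that $|\VV^{-1}\bm a_1|\le|\VV^{-1}\bm a_2|$. The squares of
these two lengths add up to $\tr\BB^{-1}=2\cosh2\ell$. Hence
$\E^{-2\lY}\le|\VV^{-1}\bm a_1|^2\le\cosh2\lY$. Also $|\VV\bm a_2|=|\VV^{-1}\bm a_1|$. It suffices
to take
\[
\nn=\frac{\VV^{-1}\bm a_1}{|\VV^{-1}\bm a_1|},\qquad\mm=\frac{\VV\bm a_2}{|\VV\bm a_2|},\qquad
\gamma=2|\PP|\,|\VV^{-1}\bm a_1|^2 .
\]
Finally, $\VV^{-1}\JJ\VV=\JJ\BB$ and $\BB=\cosh(2\lY)\II+k^{-1}\sinh(2\lY)\ta$ give (iii).
\end{proof}

\begin{definition}[Subsolutions]\label{def-sub}
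A pair $(\vv,\TT)$ with $\vv,\nabla\vv\in C(\bar Q)$ and a symmetric $\TT\in C^1(\bar Q)$
is a {\it subsolution} if $\Div\vv=0$, $\Div\TT=\bm0$, the deviator $\ta=\dev\TT$
satisfies $|\ta|\le k$, and at each point of $Q$ either \eqref{flow} holds or
\begin{equation}\label{strict}
|\ta|<k\qquad\text{and}\qquad q>0 .
\end{equation}
Here $\PP=\calP(\ta;\nabla\vv,\dot\ta)$ and $q=\ta{:}\PP$. The open subset of $Q$ on which
\eqref{strict} holds is denoted by $O$.
\end{definition}

The two alternatives exclude each other, so $O$ is exactly the set where the flow
rule fails. Everywhere we have $0\le q\le2k|\PP|$.

Let $\calA\chi:=\nabla^2\chi-(\Delta\chi)\II$. A {\it modification} of $(\vv,\TT)$ in an
open set $U\subset Q$ is a pair
\begin{equation}\label{modif}
\vv'=\vv+\nabla^\perp\psi,\qquad\TT'=\TT+\calA\chi ,
\end{equation}
where $\psi$ and $\chi$ have compact support in $U$, the functions
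$\psi,\nabla\psi,\nabla^2\psi$ are continuous, and $\chi,\nabla\chi,\nabla^2\chi$ are of
class $C^1$ in $(t,x)$. Primed quantities refer to the modified pair. In particular,
$\dot\ta{}'$ is the convective derivative of $\ta'$ with respect to $\vv'$. A
modification preserves both divergence conditions, and
$\ta'=\ta+\dev\nabla^2\chi$, $p'=p+\frac12\Delta\chi$. If $|\ta'|\le k$, then
\eqref{q-div} gives
\begin{equation}\label{q-cons}
\int_Uq'\dd x\dd t=\int_Uq\dd x\dd t .
\end{equation}
Since $\Div\Div\dev\nabla^2\chi=\frac12\Delta^2\chi$, the Calder\'on--Zygmund inequality
yields, for every $t$,
\begin{equation}\label{CZ}
\|p'(t)-p(t)\|_{L^r(\varOmega)}\le C_r\|\ta'(t)-\ta(t)\|_{L^r(\varOmega)},\qquad1<r<\infty .
\end{equation}
Conversely, on a small disc every divergence-free velocity has the form
$\nabla^\perp\psi$, and every symmetric divergence-free stress has the form $\calA\chi$.
These potentials are obtained by integration along the radii.

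\begin{remark}[{\sl The mechanism}]\label{rem-mech}
Consider simple shear $\LL=\bm e_1{\otimes}\bm e_2$ of a material which is elastically
stretched along the flow, $\BB=\diag(\E^{2\ell},\E^{-2\ell})$. Then
\[
\LL=\LL_0+\E^{-4\ell}\bm e_2{\otimes}\bm e_1\qquad\text{with}\qquad\LL_0\BB+\BB\LL_0^\top=\bm0 .
\]
The part $\LL_0$ moves the material around ellipses and needs no plastic flow. The
remaining part is a slip across the original one, slower by the factor
$\E^{-4\ell}$, and it can be concentrated in thin bands. Equilibrium leaves the normal
stress along a band free. So the material in each band can be stretched along that
band, and the step can be repeated inside it. In each generation the total slip
decreases while the dissipated power is conserved. Therefore the shear traction on
the bands grows, until true plastic flow becomes possible. The gain per generation is
only of the order $\lY$, but the number of generations is not limited.
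\end{remark}

\section{Analysis -- weak solutions of \eqref{sys}}\label{sec-anal}

We first show that a fast flow with a stress close to yield can be made exactly
plastic on a definite part of a thin tube around a trajectory.

\begin{lemma}[Plastic cores]\label{lem-core}
For every $\kappa>0$ there are positive numbers $\delta_1$, $A$, and $C$, depending only
on $\phi$, $k$, and $\kappa$, with the following property. Let $\varLambda>0$, and let
$(\vv,\TT)$ be a subsolution which is smooth near a compact set $\calK\subset Q$ and
satisfies
\begin{equation}\label{core-ass}
|\nabla\vv|\le\varLambda,\qquad|\dot\ta|\le\delta_1\varLambda,\qquad
k-\delta_1\le|\ta|<k,\qquad q\ge\kappa\varLambda\qquad\text{on }\calK .
\end{equation}
Then there is $r_0>0$ such that, for every $0<r<r_0$ and every trajectory
$\cc:[t_1,t_1{+}1/\varLambda]\to\varOmega$ of $\vv$ with graph in $\calK$, there is a
modification in the tube
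\[
Z=\{(t,x);\ t_1<t<t_1+1/\varLambda,\ |x-\cc(t)|<Ar\}
\]
which is a subsolution, satisfies \eqref{flow} on a subset of $Z$ of measure
$2r^2/\varLambda$, and obeys
\begin{equation}\label{core-est}
|\nabla\vv'|+|\dot\ta{}'|\le C\varLambda,\qquad q'\ge\tfrac12\kappa\varLambda,\qquad
|\vv'-\vv|\le C\varLambda r\qquad\text{in }Z .
\end{equation}
\end{lemma}

\begin{proof}
By rate independence we may rescale time so that $\varLambda=1$ and $t_1=0$. Let
$\TT_c(t)$, $\ta_c(t)$, and $\LL_c(t)$ be the values of $\TT$, $\ta$, and $\nabla\vv$ at
$(t,\cc(t))$. We take $\delta_1\le\min(1,k/2)$.

\Step{Step 1: making the fields affine}
Near the graph of $\cc$, write $\vv=\nabla^\perp\psi_0$ and $\TT=\calA\chi_0$ with smooth
potentials. Let $\psi_1$ and $\chi_1$ be the remainders after their second-order Taylor
polynomials in $x$ at $\cc(t)$ are subtracted. As functions of $(t,x{-}\cc(t))$, these
remainders and their time derivatives vanish to third order at $x=\cc(t)$. We modify
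by $-\psi_1$ and $-\chi_1$ multiplied by a fixed cut-off function of
$(t,(x{-}\cc(t))/r)$, supported in $Z$ and equal to one on
\[
Z_1=\{\tfrac18\le t\le\tfrac78,\ |x-\cc(t)|\le Ar/2\}.
\]
This changes $\vv$ by $\bigO(r^2)$, and $\nabla\vv$ and $\ta$ by $\bigO(r)$, while $\nabla\ta$
stays bounded. The convective derivative equals
$(\partial_t+\frac{\rm d}{{\rm d}t}\cc{\cdot}\nabla)+(\vv-\frac{\rm d}{{\rm d}t}\cc){\cdot}\nabla$,
and $|\vv-\frac{\rm d}{{\rm d}t}\cc|=\bigO(r)$ in $Z$. Hence $\dot\ta$ changes by $\bigO(r)$,
too. These bounds are uniform over the trajectories in $\calK$. For small $r$, therefore,
\eqref{strict} and \eqref{core-est} hold in $Z$, and now
\[
\vv=\tfrac{\rm d}{{\rm d}t}\cc+\LL_c(t)(x-\cc(t)),\qquad\TT=\TT_c(t)\qquad\text{in }Z_1 .
\]
The next two modifications are supported in the interior of $Z_1$.

\Step{Step 2: raising the stress to yield}
Fix an odd $f\in C_c^\infty(\R)$ with $f'=1$ on $[-1,1]$ and $-\frac12\le f'<1$ elsewhere.
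Put
\[
u(\xi)=f(\xi_1)f(\xi_2),\qquad\bm H=\dev\nabla^2u,\qquad
\bm N=\bm e_1{\otimes}\bm e_2+\bm e_2{\otimes}\bm e_1 .
\]
Then $u_{12}:=\partial_1\partial_2u=f'(\xi_1)f'(\xi_2)\le1$, with equality exactly on
$[-1,1]^2$, and $1-u_{12}\ge\frac12(1-f'(\xi_i))$ for $i=1,2$. Since $1-f'\ge0$, Taylor's
formula gives $(f'')^2\le2\|f'''\|_\infty(1-f')$. Consequently
\begin{equation}\label{H-est}
|\bm H-\bm N|^2=(1-u_{12})^2+\tfrac14(\partial_1^2u-\partial_2^2u)^2\le C_0(1-u_{12}).
\end{equation}
Write $\ta_c=(k-d)\bm U\bm N\bm U^\top$ with a smooth rotation $\bm U(t)$ and
$0<d(t)\le\delta_1$. By \eqref{core-ass}, the time derivatives of $d$ and $\bm U$ are bounded
by $C\delta_1$. Fix $\vartheta\in C_c^\infty((\frac18,\frac78);[0,1])$ which equals one exactly
on $[\frac14,\frac34]$. With $\xi=\bm U^\top(x-\cc)/r$, take $\chi=\vartheta\,d\,r^2u(\xi)$. Then
\[
\bm U^\top\ta'\bm U=(1-\vartheta)(k-d)\bm N+\vartheta\big(k\bm N+d(\bm H-\bm N)\big).
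\]
By \eqref{H-est},
\[
|k\bm N+d(\bm H-\bm N)|^2\le k^2-d\,(2k-C_0\delta_1)(1-u_{12}).
\]
If $C_0\delta_1\le k$, we obtain $|\ta'|\le k$, with equality exactly on the core
\[
Z_2=\{\tfrac14\le t\le\tfrac34,\ \xi\in[-1,1]^2\}.
\]
Its measure is $2r^2$, and on it $\ta'=\ta_1(t):=k\ta_c/|\ta_c|$.

\Step{Step 3: aligning the plastic rate}
By Lemma~\ref{lem-slip}(iii) there is a unique smooth $\omega(t)$ such that
$\calP(\ta_1;\LL_c+\omega\JJ,\frac{\rm d}{{\rm d}t}\ta_1)$ is parallel to $\ta_1$. It satisfies
$|\omega|\le C_1$ with $C_1$ depending only on $\phi$ and $k$. Choose a smooth
$a:[0,\infty)\to[0,1]$ with compact support such that $a=1$ on $[0,2]$ and
$s|a'(s)|\le\kappa/(4kC_1)$. This is possible with a logarithmic decay. Now fix $A$ so large
that $u(\xi)$ and $a(|\xi|)$ are supported in $\{|\xi|<A/2\}$. Take
\[
\psi=-\vartheta\,\omega\,r^2\!\int_{|\xi|}^\infty\!s\,a(s)\dd s,\qquad\text{so that}\qquad
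\nabla^\perp\psi=\vartheta\,\omega\,a(|\xi|)\,\JJ(x-\cc).
\]
This velocity is a rigid rotation on $Z_2$, and its strain rate satisfies
$|\ee(\nabla^\perp\psi)|\le\kappa/(8k)$ everywhere.

In $Z_1$ we have $|\vv'-\frac{\rm d}{{\rm d}t}\cc|\le Cr$ and $|\nabla\ta'|\le C\delta_1/r$. Hence
$|\ta'-\ta_c|+|\dot\ta{}'|\le C\delta_1$, where $C$ depends on $A$ but not on $\delta_1$. By
\eqref{power} and \eqref{core-ass}, $\ta_c{:}\LL_c\ge\kappa-C\delta_1$, and then
\[
q'\ge\ta_c{:}\LL_c-\kappa/4-C\delta_1\ge\kappa/2
\]
once $\delta_1$ is small. Thus \eqref{strict} holds in $Z\setminus Z_2$. In the interior of
$Z_2$, and by continuity in all of $Z_2$, we have
$\PP'=\calP(\ta_1;\LL_c+\omega\JJ,\frac{\rm d}{{\rm d}t}\ta_1)$. This matrix is parallel to $\ta'$
and $q'>0$, so \eqref{flow} holds there. The other bounds in \eqref{core-est} are clear from
the formulas.
\end{proof}

The notion of a weak solution is that of \cite{Rou22}, adapted to the absence of the
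regularizing terms.

\begin{definition}[Weak solutions]\label{def-weak}
A quadruple $(\vv,\Fe,\Lp,p)$ with $\vv\in L^1(I;W^{1,1}(\varOmega;\R^2))$,
$\Fe\in L^\infty(Q;\R^{2\times2})$, $\Lp\in L^1(Q;\R^{2\times2})$, and $p\in L^1(Q)$ is a
{\it weak solution} of \eqref{sys} with the initial condition $\Fez$ if $\det\Fe=1$,
$\tr\Lp=0$, $\vv{\cdot}\bm\nu=0$ on $I\times\varGamma$, the equations \eqref{sys1} hold in the
sense of distributions, the inclusion \eqref{sys3} holds a.e.\ in $Q$, and
\begin{equation}\label{weak-Fe}
\int_Q\Fe{:}\big(\partial_t\bm S+(\vv{\cdot}\nabla)\bm S\big)
+\big((\nabla\vv)\Fe-\Fe\Lp\big){:}\bm S\dd x\dd t=-\int_\varOmega\Fez{:}\bm S(0)\dd x
\end{equation}
for all $\bm S\in C^1(\bar Q;\R^{2\times2})$ with $\bm S(T)=\bm0$.
\end{definition}

Already at small strains, perfect plasticity in general needs velocities which jump and
plastic rates which are measures \cite{Suq81,DDM06}. Neither is used here.

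\begin{theorem}[Every subsolution is a limit of solutions]\label{thm}
Assume \eqref{ass}. Let $(\bar\vv,\bar\TT)$ be a subsolution with $\bar\vv{\cdot}\bm\nu=0$ on
$I\times\varGamma$, let $\Fez:\varOmega\to{\rm SL}(2)$ be measurable with
$\Fez\Fez^\top=\BB(\bar\ta(0))$, and let $\varepsilon>0$. Then there is a weak solution of
\eqref{sys} with the initial condition $\Fez$ such that:
\begin{itemize}\itemsep0pt
\item[\rm(i)] $\vv$ is continuous on $\bar Q$, $p\in L^\infty(I;L^r(\varOmega))$ for all
$r<\infty$, and
\[
\|\vv-\bar\vv\|_{C(\bar Q)}+\|\TT-\bar\TT\|_{L^2(Q)}\le\varepsilon .
\]
\item[\rm(ii)] It has the same boundary velocity and the same boundary traction as the
subsolution. This means that $\vv=\bar\vv$ on $I\times\varGamma$ and, for a.a.\ $t$,
\[
\int_\varOmega\TT{:}\nabla\tilde\vv\dd x=\int_\varGamma\bar\TT\bm\nu{\cdot}\tilde\vv\dd S
\qquad\text{for all }\tilde\vv\in C^1(\bar\varOmega;\R^2).
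\]
\item[\rm(iii)] The energy balance \eqref{energy} holds for every $t\in\bar I$. Moreover,
$\Fe\Fe^\top=\BB(\bar\ta)$ at $t=T$, and
$\int_Q\zeta(\Lp)\dd x\dd t=\int_Q\bar q\dd x\dd t$.
\item[\rm(iv)] There is a continuous motion $\yy$ with $\partial_t\yy=\vv(t,\y y)$ and
$\yy(0)={\rm id}$, such that each $\yy(t)$ is an area-preserving homeomorphism of
$\bar\varOmega$. Along a.a.\ its trajectories, $\Fe$ is absolutely continuous and solves
\eqref{sys2}, and there is $\Fp$ with $\dot{\bm F}_{\!\rm p}=\Lp\Fp$ and $\det\Fp=1$ such that
$\bm F=\Fe\Fp$ solves $\dot{\bm F}=(\nabla\vv)\bm F$, $\bm F(0)=\II$.
\end{itemize}
If the subsolution violates the flow rule at some point of $Q$, there are infinitely many
such solutions.
\end{theorem}

\begin{proof}
The core of the proof is a local improvement of a subsolution, formulated in Step~1 and
proved in Steps~2--6. It is iterated in Step~7, and Steps~8--9 pass to the limit. The
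letters $c$ and $C$ denote positive constants depending only on $\phi$ and $k$. We write
$z=(t,x)$.

\Step{Step 1: the constants and the local claim}
For an orthonormal pair $\mm,\nn$ put
\[
\ta[\alpha,b]=\alpha(\mm{\otimes}\mm-\nn{\otimes}\nn)+b(\mm{\otimes}\nn+\nn{\otimes}\mm).
\]
Its norm is $(\alpha^2+b^2)^{1/2}$, and $b$ is the shear traction on lines with the normal
$\nn$. We have
\[
\cosh(2\lY)\,\nn{\cdot}\BB(\ta[k,0])\nn=\tfrac12(1+\E^{-4\lY})
<\beta:=\tfrac14(3+\E^{-4\lY})<1 .
\]
By continuity and isotropy, there are $b_0,\delta_0>0$ such that
\begin{equation}\label{gain}
\cosh(2\lY)\,\nn{\cdot}\BB(\ta[\alpha,b])\nn\le\beta\quad\text{if }\
\alpha\ge0,\ \ 0\le b\le b_0,\ \ k-\delta_0\le|\ta[\alpha,b]|\le k .
\end{equation}
Take $\delta_1$ and $A$ from Lemma~\ref{lem-core} for $\kappa=b_0/4$, and put
$\delta=\min(\delta_0,\delta_1)$. A small constant $\sigma\in(0,\frac14)$ will be fixed in
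Step~5.

\smallskip\noindent{\it Claim.} There are $K,c,C>0$, depending only on $\phi$ and $k$, such that
the following holds. Let $(\vv,\TT)$ be a subsolution and $z_0\in O$. For every sufficiently
small space-time ball $U\subset O$ centred at $z_0$ and every $\varepsilon'>0$, there is a
modification in $U$ which is a subsolution and satisfies
\begin{subequations}\label{claim}
\begin{align}
&\int_{U\cap O'}\big(|\PP'|+Kq'\big)\dd z\le\int_U\big(|\PP|+Kq\big)\dd z-c\int_U|\PP|\dd z,
\label{claim1}\\
&\int_U|\nabla\vv'-\nabla\vv|+|\dot\ta{}'-\dot\ta|\dd z\le C\int_U|\PP|\dd z,\label{claim2}\\
&\|\vv'-\vv\|_{C(\bar Q)}+\|\ta'-\ta\|_{L^1(Q)}\le\varepsilon'.\label{claim3}
\end{align}
\end{subequations}

\Step{Step 2: the slip system and a smoothing}
Let $\ta_0$, $\PP_0\ne\bm0$, and $q_0>0$ be the values at $z_0=(t_0,x_0)$. By
Lemma~\ref{lem-slip},
\begin{equation}\label{slip0}
\PP_0=\gamma\bm\varPi(\ta_0;\mm_0,\nn_0),\qquad
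2\E^{-2\lY}|\PP_0|\le\gamma\le2\cosh(2\lY)|\PP_0|,\qquad q_0=\gamma b ,
\end{equation}
where $\ta_0=\ta[\alpha_0,b]$ in the frame $\mm_0,\nn_0$. Thus $0<b<k$. We can therefore choose
$\alpha_1\ge0$ such that $\ta_1:=\ta[\alpha_1,b]$ satisfies
\begin{equation}\label{tau1}
k-\delta/2<|\ta_1|<k .
\end{equation}
This will be the stress in the bands.

Let $\varrho$ be the radius of $U$. Take $\eta\in C_c^\infty(U;[0,1])$ which equals one on a
concentric ball of measure $(1-\sigma)|U|$. Near $z_0$, write $\vv=\nabla^\perp\psi_0$ and
$\TT=\calA\chi_0$, and mollify the potentials in $(t,x)$. This gives smooth fields
$(\tilde\vv,\tilde\TT)$ in a fixed neighbourhood of $z_0$. Gluing the old and the new potentials
with a cut-off function, we get a modification in $U$ which equals $(\tilde\vv,\tilde\TT)$ near
${\rm supp}\,\eta$. It changes $\vv$, $\nabla\vv$, $\ta$, and $\dot\ta$ uniformly by as little as we
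wish. In particular, \eqref{strict} persists on $\bar U$, and the effect on \eqref{claim} is
arbitrarily small. We keep the notation $(\vv,\TT)$ for this pair.

Let $\varPhi$ solve $\partial_t\varPhi+\tilde\vv{\cdot}\nabla\varPhi=0$ with
$\varPhi(t_0,x)=\nn_0{\cdot}x$. The fields $\tilde\vv$ and $\nabla\tilde\vv$ are bounded independently
of the mollification. So, for small $\varrho$, the phase $\varPhi$ is smooth on $\bar U$ and
$\nabla\varPhi=\nn_0+o(1)$. Here and below, $o(1)$ denotes quantities which tend to zero uniformly
as $\varrho\to0$. Put
\[
\nn=\nabla\varPhi/|\nabla\varPhi|,\qquad\mm=\pm\JJ\nn,\qquad
\bm\varSigma=\mm{\otimes}\mm-\nn{\otimes}\nn ,
\]
with the sign for which $\mm_0=\pm\JJ\nn_0$. We abbreviate
$\bm\varPi(\cdot)=\bm\varPi(\cdot\,;\mm,\nn)$.

\Step{Step 3: thin bands}
Fix $h\in C_c^\infty((0,1);[0,1])$ with $h=1$ on $[\sigma,1{-}\sigma]$. For $0<\lambda<1$, let
$h_\lambda$ be the $1$-periodic function which equals $h(\theta/\lambda)$ for $\theta\in[0,1]$. Its
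mean $\mu$ lies in $[\lambda/2,\lambda]$. The functions
\[
\hat\gamma(z,\theta)=\frac\gamma2\,\eta(z)\Big(\frac{h_\lambda(\theta)}\mu-1\Big),\qquad
\hat\alpha(z,\theta)=(\alpha_1-\alpha_0)\,\eta(z)^2\big(h_\lambda(\theta)-\mu\big)
\]
have zero mean in $\theta$. Let $\hat\psi$ and $\hat\chi$ be the periodic zero-mean solutions of
\[
\partial_\theta^2\hat\psi=\pm\hat\gamma/|\nabla\varPhi|^2,\qquad
\partial_\theta^2\hat\chi=-2\hat\alpha/|\nabla\varPhi|^2 .
\]
For a large $N$, we use \eqref{modif} with $\psi=N^{-2}\hat\psi(z,N\varPhi)$ and
$\chi=N^{-2}\hat\chi(z,N\varPhi)$. The parameters are chosen in this order: first $\varrho$ small,
then the mollification, then $\lambda$ small, and finally $N$ large.

For fixed $\lambda$, we have $\vv'-\vv=\bigO(1/N)$. The leading part of $\nabla^\perp\psi$ is
orthogonal to $\nabla\varPhi$, so $(\vv'-\vv){\cdot}\nabla\varPhi=\bigO(1/N^2)$. Since $\varPhi$ is
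transported by $\vv$ on ${\rm supp}\,\eta$, it follows that
\begin{equation}\label{phase}
(\partial_t+\vv'{\cdot}\nabla)(N\varPhi)=\bigO(1/N)\qquad\text{on }{\rm supp}\,\eta .
\end{equation}
The difference $\ta'-\ta-\hat\alpha\bm\varSigma$ is a sum of smooth functions of $(z,N\varPhi)$
multiplied by $N^{-1}$ and $N^{-2}$. Hence, up to uniform errors $\bigO(1/N)$, the triple
$(\ta',\nabla\vv',\dot\ta{}')$ equals the value at $\theta=N\varPhi(z)$ of
\begin{equation}\label{ideal}
\ta^*=\ta+\hat\alpha\bm\varSigma,\qquad\LL^*=\nabla\vv+\hat\gamma\,\mm{\otimes}\nn,\qquad
\ro^*=\dot\ta+(\partial_t+\vv{\cdot}\nabla)(\hat\alpha\bm\varSigma),
\end{equation}
where the last derivative is taken at fixed $\theta$. Also, since $\nabla\varPhi\ne\bm0$,
\begin{equation}\label{average}
\int_UH(z,N\varPhi(z))\dd z\to\int_U\int_0^1H(z,\theta)\dd\theta\dd z\qquad\text{as }N\to\infty
\end{equation}
for every bounded continuous $H$ which is periodic in $\theta$. The same holds for indicator
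functions of intervals in $\theta$, and on each time slice.

\Step{Step 4: the banded pair is a subsolution}
In this step, the constants in $\bigO(\cdot)$ may depend on $U$ and on the mollification, but not
on $\lambda$. The factor $\eta^2$ in $\hat\alpha$ gives
\begin{equation}\label{small}
|\ta^*-\ta|+|\ro^*-\dot\ta|=\bigO\big(\eta(h_\lambda+\lambda)\big).
\end{equation}
The stress $\ta^*$ lies within $o(1)+\bigO(\lambda)$ of the segment $[\ta_0,\ta_1]$. So it stays in a
compact subset of the open disc $\{|\ta|<k\}$. By \eqref{small} and the linearity of $\calP$ in the
rates, $\PP^*=\calP(\ta^*;\LL^*,\ro^*)$ satisfies
\begin{equation}\label{P-star}
\PP^*=\Big(\PP-\frac\gamma2\eta\,\bm\varPi(\ta)\Big)
+\frac{\gamma\eta h_\lambda}{2\mu}\,\bm\varPi(\ta^*)+\bigO\big(\eta(h_\lambda+\lambda)\big).
\end{equation}
By \eqref{slip0}, the first bracket equals $(1-\eta/2)\PP_0+o(1)$. The shear traction is the same
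inside and outside the bands:
$\ta^*{:}\bm\varPi(\ta^*)=\mm{\cdot}\ta^*\nn=\mm{\cdot}\ta\nn=b+o(1)$. Therefore
\[
\ta^*{:}\PP^*=\Big(1-\frac\eta2\Big)q_0+o(1)+\frac{\eta h_\lambda}{2\mu}\big(q_0+o(1)\big)
+\bigO\big(\eta(h_\lambda+\lambda)\big)\ge\frac{q_0}3\Big(1+\frac{\eta h_\lambda}\mu\Big)
\]
for small $\varrho$ and then small $\lambda$. For large $N$ we conclude that
\begin{equation}\label{band-q}
|\ta'|<k\qquad\text{and}\qquad q'\ge\frac{q_0}4\Big(1+\frac{\eta\,h_\lambda(N\varPhi)}\mu\Big)>0
\qquad\text{in }U .
\end{equation}
So $(\vv',\TT')$ is a subsolution. The $\theta$-mean of $|\hat\gamma|$ is at most $\gamma$, and that
of the right-hand side of \eqref{small} is $\bigO(\lambda)$. Thus \eqref{average} and \eqref{slip0}
give \eqref{claim2} and \eqref{claim3}. In the same way, \eqref{P-star} gives
\begin{equation}\label{P-bound}
\int_U|\PP'|\dd z\le C|\PP_0||U| .
\end{equation}

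\Step{Step 5: a low traction, $b\le b_0$}
Where $\eta=h_\lambda=1$, we have $\ta^*=\ta_1+o(1)+\bigO(\lambda)$. There, by
Lemma~\ref{lem-slip}(i), \eqref{slip0}, \eqref{tau1}, and \eqref{gain},
\[
\gamma|\bm\varPi(\ta^*)|\le\beta|\PP_0|+o(1)+\bigO(\lambda).
\]
Elsewhere $\gamma|\bm\varPi(\ta^*)|\le C|\PP_0|$. The weight $\eta h_\lambda/\mu$ has mean at most one
over $U\times(0,1)$, and the set where $\eta<1$ or $h_\lambda<1$ contributes at most $5\sigma$ to this
mean. The mean of $1-\eta/2$ is at most $(1+\sigma)/2$. So \eqref{P-star} yields
\[
\frac1{|U|}\int_U\int_0^1|\PP^*|\dd\theta\dd z
\le\Big(\frac{1+\beta}2+C\sigma\Big)|\PP_0|+o(1)+\bigO(\lambda).
\]
We fix $\sigma$ so that $C\sigma\le(1-\beta)/8$. Using \eqref{average}, we obtain
\[
\int_U|\PP'|\dd z\le\frac{3+\beta}4\int_U|\PP|\dd z .
\]
Together with \eqref{q-cons}, this proves \eqref{claim1} in the present case, for any $K>0$.

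\Step{Step 6: a high traction, $b>b_0$}
Now we insert plastic cores into the bands. Put $\varLambda=\gamma/\mu$, so that
$\gamma\le\lambda\varLambda\le2\gamma$, and let
\[
\calK=\big\{z;\ |z-z_0|\le\varrho/2,\ \
N\varPhi(z)\in[\sigma\lambda,(1{-}\sigma)\lambda]+\Z\big\}.
\]
On $\calK$ we have $\eta=h_\lambda(N\varPhi)=1$, and $|\calK|\le\lambda|U|$ for large $N$. For small
$\lambda$ and large $N$, the pair $(\vv',\TT')$ satisfies \eqref{core-ass} with $\kappa=b_0/4$.
Indeed, \eqref{ideal} gives $|\nabla\vv'|\le\varLambda$ in all of $U$, and $\ro^*$ is bounded
independently of $\lambda$. The bounds on $|\ta'|$ follow from \eqref{tau1}. Finally,
\eqref{band-q} gives $q'\ge q_0/(4\mu)=b\varLambda/4$ on $\calK$.

For the integers $0\le i<\varrho\varLambda/8$, put $t_i=t_0+i/\varLambda$ and
\[
S_i=\big\{x;\ |x-x_0|\le\varrho/4,\ \ N\varPhi(t_i,x)\in[\lambda/3,2\lambda/3]+\Z\big\}.
\]
For large $N$, each $S_i$ has area at least $c\lambda\varrho^2$. Consider a trajectory of $\vv'$ which
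starts in $S_i$ at the time $t_i$. During the time $1/\varLambda$ it moves by at most
$(1+\sup|\vv|)/\varLambda$, which is much smaller than $\varrho$ for small $\lambda$. By \eqref{phase},
$N\varPhi$ changes along it only by $\bigO(1/N)$. So all these trajectories stay in a compact subset of
the interior of $\calK$.

For a small $r$, choose a maximal $10Ar$-separated subset of each $S_i$. It has at least
$c\lambda\varrho^2/r^2$ points. The Lipschitz constant of $\vv'(t)$ in $U$ is at most
$\sqrt2\varLambda$. Hence the trajectories from these points remain at mutual distances at least
$10\E^{-\sqrt2}Ar>2Ar$ on $[t_i,t_i{+}1/\varLambda]$. The corresponding tubes are thus pairwise
disjoint, and for small $r$ they lie in $\calK$. We apply Lemma~\ref{lem-core} in each of them and call
the resulting subsolution $(\vv'',\TT'')$.

The flow rule now holds on a subset of $U$ of measure at least
\[
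\frac{\varrho\varLambda}8\cdot\frac{c\lambda\varrho^2}{r^2}\cdot\frac{2r^2}\varLambda\ge c\lambda|U| ,
\]
and $q''\ge b_0\varLambda/8$ on this subset. Recall that $\lambda\varLambda$ is comparable with
$|\PP_0|$. By \eqref{q-cons},
\[
\int_{U\cap O''}q''\dd z\le\int_Uq\dd z-c_2|\PP_0||U| .
\]
The last modification changes $\nabla\vv'$ and $\dot\ta{}'$ by at most $C\varLambda$, and only on the
set $\calK$ of measure at most $\lambda|U|$. So \eqref{claim2} persists, and \eqref{P-bound} gives
\[
\int_U|\PP''|\dd z\le C_2|\PP_0||U| .
\]
The constants $c_2$ and $C_2$ depend only on $\phi$ and $k$. With $K:=C_2/c_2$ we get
\[
\int_{U\cap O''}\big(|\PP''|+Kq''\big)\dd z\le K\int_Uq\dd z ,
\]
which implies \eqref{claim1}. Finally, $|\vv''-\vv'|\le C\varLambda r$ and
$\|\ta''-\ta'\|_{L^1(Q)}\le2k\lambda|U|$. So \eqref{claim3} holds for small $\lambda$ and $r$. The Claim
is proved.

\Step{Step 7: the iteration}
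For a subsolution put
\[
M=\int_O\big(|\PP|+Kq\big)\dd z\le(1+2kK)\int_O|\PP|\dd z .
\]
By Vitali's covering theorem, there are finitely many disjoint balls as in the Claim which carry at
least half of $\int_O|\PP|\dd z$. We apply the Claim in each of them. This reduces $M$ by a fixed factor
$\varTheta<1$ depending only on $\phi$ and $k$.

Starting from $(\bar\vv,\bar\TT)$ and repeating, we obtain subsolutions $(\vv_j,\TT_j)$, $j\ge0$. Each of
them is a modification of $(\bar\vv,\bar\TT)$ in $Q$, and
\begin{subequations}\label{iter}
\begin{align}
&M_j\le\varTheta^jM_0,\label{iter1}\\
&\|\nabla\vv_{j+1}-\nabla\vv_j\|_{L^1(Q)}+\|\dot\ta_{j+1}-\dot\ta_j\|_{L^1(Q)}\le C\varTheta^jM_0,
\label{iter2}\\
&\|\vv_{j+1}-\vv_j\|_{C(\bar Q)}+\|\ta_{j+1}-\ta_j\|_{L^1(Q)}\le\varepsilon_j .\label{iter3}
\end{align}
\end{subequations}
Here $\varepsilon_j>0$ may be chosen after $\vv_j$ is known. Let $\yy_j$ be the flow of $\vv_j$. Each
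$\yy_j(t)$ is an area-preserving diffeomorphism of $\bar\varOmega$. By Gronwall's inequality, both
$\yy_{j+1}-\yy_j$ and $\yy_{j+1}^{-1}-\yy_j^{-1}$ are bounded by $\varepsilon_j$ times a constant which
depends only on $T$ and on the Lipschitz constant of $\vv_j$. We choose $\varepsilon_j$ so that these
differences are at most $2^{-j}$ and $\sum_j\varepsilon_j$ is as small as we need.

\Step{Step 8: the limit passage}
By \eqref{iter} and $|\ta_j|\le k$, there are $\vv$, $\ta$, and $\ro$ such that
\begin{align*}
&\vv_j\to\vv\ \text{ uniformly},&&\nabla\vv_j\to\nabla\vv\ \text{ in }L^1(Q),\\
&\ta_j\to\ta\ \text{ in }L^2(Q)\text{ and a.e.},&&\dot\ta_j\to\ro\ \text{ in }L^1(Q).
\end{align*}
By \eqref{CZ}, $p_j\to p$ in $L^2(Q)$, and $p_j$ is bounded in $L^\infty(I;L^r(\varOmega))$ for every
$r<\infty$. If $\sum_j\varepsilon_j$ is small, (i) follows. The divergence conditions and the identities in
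(ii) hold for every $j$, hence also in the limit.

Further, $\PP_j\to\PP:=\calP(\ta;\nabla\vv,\ro)$ in $L^1(Q)$. The nonnegative function
$2k|\PP_j|-\ta_j{:}\PP_j$ vanishes outside $O_j$. Its integral is therefore at most $2kM_j$, which tends
to zero. Thus
\begin{equation}\label{flow-lim}
|\ta|\le k\qquad\text{and}\qquad\ta{:}\PP=2k|\PP|\qquad\text{a.e.\ in }Q .
\end{equation}
Note that $\ro=\partial_t\ta+\Div(\ta\otimes\vv)$ in the sense of distributions. If the subsolution
violates the flow rule somewhere, then \eqref{flow-lim} shows that $(\vv,\ta)\ne(\bar\vv,\bar\ta)$. Since
$\varepsilon$ can be decreased at will, there are then infinitely many different limits.

\Step{Step 9: the motion, the elastic strain, and the energy}
The maps $\yy_j$ and $\yy_j^{-1}$ converge uniformly. Hence the limit $\yy(t)$ is an area-preserving
homeomorphism, and $\partial_t\yy=\vv(t,\yy)$. If $f_j\to f$ in $L^1(Q)$, then
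$f_j\circ\yy_j\to f\circ\yy$ in $L^1(Q)$. To see this, approximate $f$ by continuous functions and use that
all the maps preserve area. We apply this to $\partial_t(\ta_j\circ\yy_j)=\dot\ta_j\circ\yy_j$ and use
$\ta_j(0)=\bar\ta(0)$. We find that
\begin{equation}\label{Lagr}
\ta_j\circ\yy_j\to\ta\circ\yy\quad\text{in }W^{1,1}(I;L^1(\varOmega)),\qquad
\partial_t(\ta\circ\yy)=\ro\circ\yy .
\end{equation}
So, along a.a.\ trajectories, $\BB=\BB(\ta)$ is absolutely continuous and satisfies \eqref{B-eq}. This
equation can be written as
\[
\dot\BB=\bm W\BB+\BB\bm W^\top\qquad\text{with}\qquad\bm W=\nabla\vv-\VV\PP\VV^{-1}.
\]
The matrix $\bm W$ is trace-free and integrable in time along a.a.\ trajectories. Define $\Fe$ along them
by $\dot{\bm F}_{\!\rm e}=\bm W\Fe$, $\Fe(0)=\Fez$. Then $\det\Fe=1$, and $\Fe\Fe^\top=\BB$ by uniqueness for
linear ordinary differential equations. Hence $\RR=\VV^{-1}\Fe$ is a rotation and $\ta$ is the stress
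belonging to $\Fe$.

Put $\Lp=\RR^\top\PP\RR$. Then $\Fe\Lp=\VV\PP\VV^{-1}\Fe$, so \eqref{sys2} holds along a.a.\ trajectories.
Multiplying it by $\bm S(t,\yy)$, integrating by parts in time, and changing variables gives
\eqref{weak-Fe}. The relations \eqref{flow-lim} are equivalent to \eqref{sys3}. Solving
$\dot{\bm F}_{\!\rm p}=\Lp\Fp$ with $\Fp(0)=\Fez^{-1}$ completes (iv).

Finally, integration of \eqref{q-div} gives, for every $j$ and $t$,
\[
\int_\varOmega w(\ta_j(t))\dd x+\int_0^t\!\!\int_\varOmega q_j\dd x\dd t
=\int_\varOmega w(\bar\ta(0))\dd x+\int_0^t\!\!\int_\varGamma\bar\TT\bm\nu{\cdot}\bar\vv\dd S\dd t .
\]
The first integral converges for each $t$ by \eqref{Lagr}, and $q_j\to2k|\PP|=\zeta(\Lp)$ in $L^1(Q)$.
This proves \eqref{energy}. The remaining assertions of (iii) follow from $\ta_j(T)=\bar\ta(T)$ and from
\eqref{q-cons}.
\end{proof}

\section{Global existence and the failure of limit analysis}\label{sec-appl}

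To apply Theorem~\ref{thm} we need subsolutions. Every sufficiently smooth creeping flow with a stress
below $k$ is one. This gives solutions for arbitrary motions of the wall.

\begin{proposition}[Global existence with arbitrarily small work]\label{prop-wall}
Assume \eqref{ass}. Let $T>0$ and $\bm g\in C^\infty(\bar I\times\varGamma;\R^2)$ with
$\bm g{\cdot}\bm\nu=0$. Let $\bm u(t)$ be the solution of the Stokes problem with the boundary velocity
$\bm g(t)$. Then, for every $\varepsilon>0$, the system \eqref{sys} has a weak solution with $\Fez=\II$ and
$\vv=\bm g$ on $I\times\varGamma$, which satisfies \eqref{energy} and Theorem~\ref{thm}{\rm(iv)}, and for which
\[
\|\vv-\bm u\|_{C(\bar Q)}+\|\TT\|_{L^2(Q)}+\|\TT\bm\nu\|_{L^\infty(I\times\varGamma)}
+\int_Q\zeta(\Lp)\dd x\dd t\le\varepsilon .
\]
There are infinitely many such solutions unless $\bm g(t)$ is the trace of a rigid velocity for each $t$.
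\end{proposition}

\begin{proof}
In this proof the constants may depend also on $\varOmega$, $T$, and $\bm g$. For a trace-free $\LL$, define
$\mathbb C(\ta)\LL\in\Sd$ by $\calP(\ta;\LL,\mathbb C(\ta)\LL)=\bm0$. Then $\mathbb C$ is smooth, and
$\mathbb C(\bm0)\LL=2G\sym\LL$ with $G=\phi''(0)/4$. For a small relaxation time $s>0$ we solve the Maxwell
problem
\begin{equation}\label{Maxwell}
\dot\ta+\ta/s=\mathbb C(\ta)\nabla\vv,\qquad\Div\ta=\nabla p,\qquad\Div\vv=0,\qquad
\vv|_\varGamma=\bm g,\qquad\ta(0)=\bm0 .
\end{equation}
We follow the idea of Renardy \cite{Ren85} of taking the divergence of the constitutive law.

\Step{Step 1: an elliptic problem for the velocity}
With summation over repeated indices, put
\[
(\mathcal L_{\ta}\vv)_i=\partial_j(\mathbb C(\ta)\nabla\vv)_{ij}-\partial_jv_l\,\partial_l\tau_{ij}
+\partial_iv_l\,\partial_j\tau_{lj},
\]
and consider
\begin{equation}\label{ell}
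\mathcal L_{\ta}\vv=\nabla\pi,\qquad\Div\vv=0,\qquad\vv|_\varGamma=\bm g,\qquad\int_\varOmega\pi\dd x=0 .
\end{equation}
We have $\mathcal L_{\bm0}\vv=G\Delta\vv$ for divergence-free $\vv$. For $j=3,4$, the Stokes problem with a
force in $H^{j-1}(\varOmega)$ and tangential boundary data in $H^{j+1/2}(\varGamma)$ has a unique solution
$(\vv,\pi)\in H^{j+1}\times H^j$, depending boundedly on the data \cite[Ch.\,IV]{Gal11}. As $H^{j-1}$ is an
algebra, the map $\ta\mapsto\mathcal L_{\ta}$ is Lipschitz from a small ball of $H^j$ to the bounded operators
$H^{j+1}\to H^{j-1}$. By a Neumann series, there is $\delta_2>0$ such that \eqref{ell} is uniquely solvable
whenever $\|\ta\|_{H^4}\le\delta_2$, and
\begin{equation}\label{ell-est}
\|\vv\|_{H^5}+\|\pi\|_{H^4}\le C,\qquad
\|\vv_1-\vv_2\|_{H^4}+\|\pi_1-\pi_2\|_{H^3}\le C\|\ta_1-\ta_2\|_{H^3}.
\end{equation}
For $\ta=\bm0$ the solution is $\bm u$.

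\Step{Step 2: a fixed point}
The set of $\tilde\ta\in C(\bar I;H^3(\varOmega;\Sd))$ with $\sup_t\|\tilde\ta(t)\|_{H^4}\le\delta_2$ is closed in
$C(\bar I;H^3)$. Given such $\tilde\ta$, let $\vv$ solve \eqref{ell} with $\tilde\ta$, and let $\ta$ solve the
linear transport equation
\[
\dot\ta+\ta/s=\mathbb C(\tilde\ta)\nabla\vv,\qquad\ta(0)=\bm0 .
\]
Since $\vv$ is tangential and bounded in $H^5$, the usual energy estimate gives
\[
\frac{\rm d}{{\rm d}t}\|\ta\|_{H^4}+\Big(\frac1s-C\Big)\|\ta\|_{H^4}\le C .
\]
So $\|\ta\|_{H^4}\le Cs$ for small $s$. The same estimate in $H^3$, applied to a difference and combined with
\eqref{ell-est}, gives
\[
\sup_t\|\ta_1-\ta_2\|_{H^3}\le Cs\,\sup_t\|\tilde\ta_1-\tilde\ta_2\|_{H^3}.
\]
For small $s$ there is thus a fixed point.

\Step{Step 3: equilibrium}
Let $p$ solve $\dot p+p/s=\pi$ with $p(0)=0$. Then $p\in C(\bar I;H^3)$ and $\|p\|_{H^4}\le Cs$. Taking the
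divergence of the equation for $\ta$ and the gradient of the equation for $p$, we see that both
$\bm f=\Div\ta$ and $\bm f=\nabla p$ solve
\[
\dot{\bm f}+(\nabla\vv)^\top\bm f+\bm f/s=\nabla\pi,\qquad\bm f(0)=\bm0 .
\]
Hence they coincide, and \eqref{Maxwell} holds. By the transport equations, $\partial_t\ta$ and $\partial_tp$
belong to $C(\bar I;H^2)$. So $\TT=\ta-p\II\in C^1(\bar Q)$, and $\vv,\nabla\vv\in C(\bar Q)$.

\Step{Step 4: conclusion}
By \eqref{Maxwell} and \eqref{def-P},
\[
\PP=\calP(\ta;\bm0,-\ta/s)=\frac2{s\,\phi''(\ell)}\,\ta .
\]
At each point, either $\ta=\PP=\bm0$ or $q>0$. Also $|\ta|\le Cs<k$. So $(\vv,\TT)$ is a subsolution, and
$|\TT|+q+|\vv-\bm u|\le Cs$. For small $s$, Theorem~\ref{thm} gives the assertion. This subsolution satisfies the
flow rule everywhere only if $\ta=\bm0$, and then $\ee(\vv)=\bm0$ by \eqref{Maxwell}.
\end{proof}

The next example should be compared with Remark~\ref{rem-safe}. Let $\varOmega=\{1<|x|<2\}$, with the polar
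basis $\bm e_r,\bm e_\theta$, and let
\[
\bar\TT=\frac b{|x|^2}\,(\bm e_r{\otimes}\bm e_\theta+\bm e_\theta{\otimes}\bm e_r),\qquad0<b<k .
\]
This stress is equilibrated and lies strictly below yield. We clamp the inner wall and load the outer wall by a
constant tangential traction:
\begin{equation}\label{Couette-BC}
\vv=\bm0\ \text{ for }|x|=1,\qquad
\vv{\cdot}\bm\nu=0\ \text{ and }\ \bm e_\theta{\cdot}\TT\bm\nu=b/4\ \text{ for }|x|=2 .
\end{equation}
The limit load of this problem is $b=k$.

\begin{proposition}[Collapse under arbitrarily small loads]\label{prop-Couette}
Assume \eqref{ass}, let $0<b<k$, and let $\Fez=\VV(\bar\TT)$. The rest state $\vv=\bm0$, $\Fe=\Fez$,
$\Lp=\bm0$, $p=0$ is a smooth solution of \eqref{sys} and \eqref{Couette-BC}. For every $\omega_0>0$, the same
initial-boundary-value problem has infinitely many weak solutions on $(0,\infty)$ for which the outer wall rotates
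with the constant angular velocity $\omega_0$. They satisfy \eqref{energy} for all $t$ and have the properties in
Theorem~\ref{thm}{\rm(iv)}.
\end{proposition}

\begin{proof}
The first assertion is immediate. Put $\bar\vv=\omega_0(|x|-1)\JJ x$. The function $w(\bar\TT)$ is radial and
independent of time, so its convective derivative vanishes. By \eqref{power},
\[
\bar q=\bar\TT{:}\nabla\bar\vv=b\,\omega_0/|x|>0 .
\]
Thus $(\bar\vv,\bar\TT)$ is a subsolution which violates the flow rule everywhere, and Theorem~\ref{thm} applies on
$(0,1)$. By its part (iii), $\Fe(1)$ is again an admissible initial condition for the same subsolution. We can
therefore continue on $(1,2)$, and so on.
\end{proof}

\begin{remark}[{\sl Admissibility}]
The solutions in Proposition~\ref{prop-Couette} obey the principle of maximal plastic work almost everywhere, and
they neither create nor lose energy. Yet they depart from a smooth solution which stays strictly inside the elastic
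domain. So these conditions do not give weak--strong uniqueness. Similarly, if $\TT_0\in C^1(\bar\varOmega)$ is
symmetric and equilibrated with $|\dev\TT_0|<k$, then $(\bm0,\E^{-t}\TT_0)$ is a subsolution. Hence a prestress can
relax while the whole boundary is clamped.
\end{remark}

\begin{remark}[{\sl Three dimensions}]\label{rem-3D}
Consider the Hencky energy $\varphi=G\,\log\VV{:}\log\VV$ on ${\rm SL}(3)$, for which $\ta=2G\log\VV$, together with
the von Mises potential $\zeta(\Lp)=2k|\Lp|$. Extend a planar solution with $\phi=2G\ell^2$ independently of $x_3$ by
$v_3=0$, $\diag(\Fe,1)$, and $\diag(\Lp,0)$. The stress deviator is then $\diag(\ta,0)$, and all the equations hold
in three dimensions. Thus Propositions~\ref{prop-wall} and \ref{prop-Couette} apply to the incompressible
Hencky--von Mises solid in a cylinder between frictionless plates.
\end{remark}

\begin{remark}[{\sl What is not claimed}]
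The proof uses rate independence and the absence of hardening, because the bands carry arbitrarily large strain rates
and strains at a bounded shear stress. It does not apply when any of the three dissipative terms of \cite{Rou22} is
present. We do not claim that our solutions are limits of solutions of that model as its coefficients vanish. We also
do not claim that the pressure is bounded, and compressible elasticity is not covered. Whether vanishing viscosity
selects solutions which respect the classical limit load remains open.
\end{remark}

\end{document}
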